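\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Exact exponential rates for a nonlocal nonlinear gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine how fast solutions of
$$u_t+(-\Delta_p)^su=f$$
in a bounded domain approach a stationary solution $U$. For $p>2$ the known rate is $t^{-1/(p-2)}$. We show that this rate occurs only when $U$ is constant, and that in all other cases the convergence is exponential. For $p<2$ we extend the known exponential decay from $p>2n/(n+2s)$ to all $p>1$, under a weaker hypothesis. Under mild assumptions we then identify the exact exponent: it is the bottom of the spectrum of the operator linearized at $U$. This also settles the sharpness of the exponential rate for $p<2$ and $f=0$, which was left open by F. Li and E. Lindgren.
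\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain, $0<s<1$ and $1<p<\infty$, $p\ne2$. This paper is about the rate at which solutions of
\begin{equation}\label{PDE}
u_t+(-\Delta_p)^su=f\quad\text{in }\Omega\times(0,\infty)
\end{equation}
forget their initial values. The operator is the fractional $p$-Laplacian,
$$(-\Delta_p)^su(x)=2\,\mathrm{P.V.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy.$$
Its formal linearization at a function $U$ has the quadratic form
\begin{equation}\label{Q}
Q_U(\phi)=(p-1)\iint_{\R^n\times\R^n}\frac{|U(x)-U(y)|^{p-2}(\phi(x)-\phi(y))^2}{|x-y|^{n+sp}}\,dx\,dy.
\end{equation}
For the local $p$-Laplacian with $p>2$, the corresponding weight $|\nabla U|^{p-2}$ vanishes wherever $U$ is flat. In \eqref{Q}, every point interacts with points where $U$ has a different value, unless $U$ is constant in all of $\R^n$. We show that this difference decides the large time behavior.

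\section{Main results}
Fix a bounded open set $\Omega'$ with $\Omega\Subset\Omega'$. Let $X$ be the space of functions in $W^{s,p}(\R^n)$ that vanish a.e.\ outside $\Omega$, and let $\|\cdot\|_r$ be the norm of $L^r(\Omega)$. Throughout, $f\in L^{p'}_{\rm loc}((0,\infty);X^*)$. Two weak solutions $u,v$ of \eqref{PDE} have \emph{the same data} if $u-v\in L^p_{\rm loc}((0,\infty);X)$. Weak solutions are defined in Section \ref{sec:weak}, exactly as in \cite{LL}.

For $p>2$ we measure the distance from a function to the constants by
$$\omega(v)=\inf_{\beta\in\R}\int_{\R^n}\frac{|v(y)-\beta|^{p-2}}{(1+|y|)^{n+sp}}\,dy.$$
The integral is continuous in $\beta$ and tends to infinity with $|\beta|$. Hence $\omega(v)>0$ unless $v$ is constant.

\begin{thm}\label{thm1}
Let $p>2$ and let $u,v$ be weak solutions with the same data. There is $c=c(\Omega,n,p,s)>0$ such that for all $t>0$
\begin{equation}\label{est1}
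\|u(t)-v(t)\|_\infty\le\left(c\int_0^t\exp\Big(c\int_\tau^t\omega(v(\xi))\,d\xi\Big)d\tau\right)^{-\frac1{p-2}}.
\end{equation}
In particular, if $v=U$ is stationary and not constant in $\R^n$, then
$$\|u(t)-U\|_\infty\le\left(\frac{\omega(U)}{e^{c\,\omega(U)t}-1}\right)^{\frac1{p-2}}.$$
\end{thm}

For $p<2$ we call $q\in[1,\infty]$ \emph{admissible} if $q>n(2-p)/(sp)$, that is, if
$$\delta:=\frac{sp}{n}-\frac{2-p}{q}>0.$$

\begin{thm}\label{thm2}
Let $1<p<2$, let $q$ be admissible and let $u,v$ be weak solutions with the same data. Suppose that for some $\tau>0$ and $M\in(0,\infty)$
\begin{equation}\label{hypM}
\operatorname*{ess\,sup}_{t>\tau}\ \inf_{\beta\in\R}\|v(t)-\beta\|_{L^q(\Omega')}+\|u(\tau)-v(\tau)\|_q\le M,
\end{equation}
and put $L=M^{p-2}$. Then for $1\le r<\infty$ and $t>\tau$
$$\|u(t)-v(t)\|_\infty\le C\big(L(t-\tau)\big)^{-\frac1{r\delta}}e^{-cL(t-\tau)}\|u(\tau)-v(\tau)\|_r,$$
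where $C,c>0$ depend only on $\Omega,\Omega',n,p,s,q,r$.
\end{thm}

The next theorem gives the exact exponent. For a stationary solution $U$ let
$$\lambda_U=\inf\{Q_U(\phi):\ \phi\in X,\ \|\phi\|_2=1\}\in[0,\infty].$$
When $p<2$ we use the conventions $0^{p-2}=\infty$ and $\infty\cdot0=0$.

\begin{thm}\label{thm3}
Let $U$ be a stationary solution, $u$ a weak solution with the same data, and $\tau>0$. Assume one of the following.
\begin{itemize}
\item[(a)] $1<p<2$, and $U\in L^q(\Omega')$, $u(\tau)\in L^q(\Omega)$ for an admissible $q$.
\item[(b)] $p>2$, $\Omega$ is Lipschitz and $sp<2$.
\item[(c)] $p>2$, $\Omega$ is Lipschitz, $f\in C^\ell(\Omega')$, and $U=g$ in $\Omega'\setminus\Omega$ for some $g\in C^\ell(\Omega')$, where $\ell=\lfloor sp/(p-2)\rfloor+1$.
\end{itemize}
Then
\begin{equation}\label{upper}
\limsup_{t\to\infty}\frac1t\log\|u(t)-U\|_\infty\le-\lambda_U.
\end{equation}
If $u(\tau)-U$ has one sign and is not identically zero, then
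$$\lim_{t\to\infty}\frac1t\log\|u(t)-U\|_r=-\lambda_U\quad\text{for every }r\in[1,\infty].$$
\end{thm}

\begin{thm}\label{thm4}
Let $U$ be a stationary solution. If $p<2$, assume that $f=0$ and that $U\in L^q(\Omega')$ for an admissible $q$. Then $0<\lambda_U<\infty$ if and only if $U$ is not constant in $\R^n$.
\end{thm}

\begin{rem}
Replacing $\omega$ by $0$ in \eqref{est1} gives the bound $Ct^{-1/(p-2)}$ of \cite[Theorem 2.1]{LL}, and we make no additional assumption. A stationary solution is constant only if $f=0$ and the exterior datum is constant. For all other time independent data the convergence is exponential. If the exterior datum is time independent and not constant, then \eqref{est1} is exponential for every $f=f(x,t)$.
\end{rem}

\begin{rem}
Theorem 2.2 in \cite{LL} assumes that $p>\nu:=2n/(n+2s)$ and that both solutions have bounded $W^{s,p}(\R^n)$-seminorms. By the Sobolev--Poincar\'e inequality, \eqref{hypM} then holds with $M$ a multiple of this bound. Here $q=np/(n-sp)$ if $sp<n$, and $q$ is any large number otherwise. In the first case $\frac1{2\delta}=\frac{p\nu}{4(p-\nu)}$. The choice $r=2$ therefore recovers the estimate of \cite{LL}. For $p>\nu$, condition (a) holds automatically with $q=2$, after shrinking $\Omega'$. For $p<\nu$, the threshold for $q$ cannot be lowered; see Example \ref{ex:q}.
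\end{rem}

\begin{rem}
We do not know whether \eqref{upper} holds for $p>2$ without (b) or (c). Propositions \ref{lower} and \ref{degupper} need neither condition. For nonconstant $U$ they place the optimal exponent between $\min\{\lambda_U,\kappa_U\}>0$ and $\lambda_U$, with $\kappa_U$ given by \eqref{kappa}. We also leave open the borderline case $\delta=0$ of Theorem \ref{thm2}.
\end{rem}

\section{Known results}
For $f=0$ and zero exterior data, V\'azquez \cite{V} showed that the decay for $p>2$ is governed by a solution $t^{-1/(p-2)}F(x)$. For $p<2$ and the same data there is extinction in finite time; see \cite{AABP} and the recent paper \cite{CCI}, where the exponent $n(2-p)/(sp)$ also appears. Homogeneous problems with bounded kernels are treated in \cite{BS}.

The closest work is that of Li and Lindgren \cite{LL}, described in the remarks above. To our knowledge their rates are the best available for general data. They show that the polynomial rate is sharp by means of the solution from \cite{V}, for which $U=0$. Their example for $p<2$ has $f\neq0$, and they leave the case $f=0$ open. Their results are modelled on those of Juutinen and Lindqvist \cite{JL} for the local equation. Theorem \ref{thm1} has no such local model; see Example \ref{ex:local}.

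The kernel in \eqref{Q} is central in recent elliptic work. It is used for gradient regularity in \cite{GJS} and, together with weighted Poincar\'e inequalities, for boundary Harnack inequalities in \cite{N}.

Several of our tools come from elsewhere. Comparing degenerate kernels through intermediate points is a familiar device, see \cite{CS}. Section \ref{sec:sing} uses the methods of Nash and De Giorgi, the truncation argument of \cite{BCLS}, and a variant of an estimate of Savin and Valdinoci, see \cite[Lemma 6.1]{DPV}. The lower bound rests on the ground state identity \cite{FLS} and on a logarithmic estimate in the spirit of \cite{DKP}. Thresholds such as $\kappa_U$ are known from the spectral theory of operators with bounded kernels \cite{C}. Tails are treated modulo polynomials as in \cite{DSV}. The proof of Theorem \ref{thm4} uses the two-sided domain variations of \cite{SV} and a unique continuation property going back to M.~Riesz, see \cite{GSU}.

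\section{Preliminaries}
\subsection{Notation}
We write $J_p(a)=|a|^{p-2}a$, $B_R=B_R(0)$ and
$$D\phi=\phi(x)-\phi(y),\quad K=|x-y|^{-n-sp},\quad d\mu=K\,dx\,dy,\quad\rho(y)=(1+|y|)^{-n-sp}.$$
For $x\in\Omega$ we have $K\ge c\rho(y)$ for all $y$, and $K\le C\rho(y)$ for $y\notin\Omega'$. Spatial integrals without a domain are over the whole space. Test functions and differences of solutions are extended by zero outside $\Omega$. We set
$$k(a,b)=(p-1)\int_0^1|a+\xi b|^{p-2}d\xi,\qquad\text{so that}\qquad J_p(a+b)-J_p(a)=k(a,b)\,b.$$
By Lemma \ref{pointwise}, $k(a,b)$ is comparable to $(|a|+|b|)^{p-2}$. We use this without further comment. Finally,
$$\E_{v,w}(\phi,\psi)=\iint k(Dv,Dw)\,D\phi\,D\psi\,d\mu,\qquad\E_{v,w}(\phi)=\E_{v,w}(\phi,\phi).$$

\subsection{Fractional Sobolev spaces}
Let $[\phi]_A^p=\iint_{A\times A}|D\phi|^pd\mu$ and $[\phi]=[\phi]_{\R^n}$. The space $W^{s,p}(A)$ consists of the $\phi\in L^p(A)$ with $[\phi]_A<\infty$. For $\phi\in X$, the pairs in $\Omega\times(\Omega'\setminus\Omega)$ give $\|\phi\|_p\le C[\phi]_{\Omega'}$. Hence $[\,\cdot\,]_{\Omega'}$ and $[\,\cdot\,]$ are equivalent norms on $X$, and $X$ is the space $X_0^{s,p}(\Omega,\Omega')$ of \cite{LL}. For a ball $B$, the embedding $W^{s,p}(B)\subset L^p(B)$ is compact \cite[Theorem 7.1]{DPV}.

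\section{Weak solutions}\label{sec:weak}
\begin{defn}
A function $u$ is a \emph{weak solution} of \eqref{PDE} if for every $I=[t_1,t_2]\subset(0,\infty)$ we have $u\in L^p(I;W^{s,p}(\Omega'))\cap C(I;L^2(\Omega))$, $\int_I\int|u|^{p-1}\rho\,dy\,dt<\infty$, and
$$\int_\Omega u\phi\,dx\Big|_{t_1}^{t_2}-\int_I\int_\Omega u\phi_t\,dx\,dt+\int_I\iint J_p(Du)D\phi\,d\mu\,dt=\int_I\langle f,\phi\rangle\,dt$$
for all $\phi\in L^p(I;X)\cap C^1(I;L^2(\Omega))$. It is \emph{stationary} if $u$ and $f$ do not depend on $t$.
\end{defn}

Given solutions $u,v$ with the same data, we always write
$$w=u-v,\qquad k_t(x,y)=k(Dv(t),Dw(t)),\qquad\E_t=\E_{v(t),w(t)}.$$
For $h\ge0$ we also set
\begin{align*}
\D_h(x,t)&=2\int k_t(x,y)\,(h-w(y,t))_+K\,dy,\\
\sigma(t)&=2\int_\Omega\int_{\R^n\setminus\Omega}k_t(x,y)\,w_+(x,t)\,K\,dy\,dx.
\end{align*}
Appendix \ref{appA} shows that $\D_h$ controls the decay of $\sup w$, and $\sigma$ that of $\|w_+\|_1$. Since $-u,-v$ are solutions with right hand side $-f$, every upper bound for $w$ gives one for $-w$.

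\section{The degenerate case: $p>2$}
\subsection{An inequality for three points}
Given $v$, let $a(x,y)=|v(x)-v(y)|^{p-2}$. The triangle inequality gives
\begin{equation}\label{three}
a(x,y)\le2^{p-2}\max\{a(x,z),a(y,z)\}.
\end{equation}
We apply this with $z\notin\Omega$.

\begin{lem}\label{diss}
There is $c_1=c_1(\Omega,n,p,s)>0$ such that, for a.e.\ $t$, all $h>0$ and a.e.\ $x$ with $w(x,t)>h$,
$$\D_h(x,t)\ge c_1h^{p-1}\qquad\text{and}\qquad\D_h(x,t)+\sigma(t)\ge c_1\big(\omega(v(t))\,h+h^{p-1}\big).$$
\end{lem}
\begin{proof}
For $y\notin\Omega$ we have $w(y)=0$ and $k_t(x,y)\ge ch^{p-2}$. This gives the first inequality.

Let $y\in\R^n$ and $z\notin\Omega$. We claim that
$$h\,a(x,y)\le2^{p-2}a(x,z)(h-w(z))_++a(x,y)(h-w(y))_++2^{p-2}a(y,z)w_+(y).$$
If the maximum in \eqref{three} is $a(x,z)$, the first term suffices, since $w(z)=0$. Otherwise we use $h\le(h-w(y))_++w_+(y)$.

Integrate against $\rho(y)\rho(z)$ over $\R^n\times(\R^n\setminus\Omega)$. The last term vanishes unless $y\in\Omega$, and $a\le Ck_t$. Hence $h\,\omega(v(t))\le C(\D_h+\sigma)$. Adding the first inequality and decreasing $c_1$ completes the proof.
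\end{proof}

\begin{lem}\label{gap}
Every stationary solution satisfies $c\,\omega(U)\le\lambda_U<\infty$, with $c=c(\Omega,n,p,s)>0$.
\end{lem}
\begin{proof}
Take $v=U$, $\phi\in X$ and $e(x,y)=a(x,y)(D\phi)^2$. By \eqref{three} and $\phi(x)^2\le2(D\phi)^2+2\phi(y)^2$,
$$a(x,y)\phi(x)^2\le C\big(e(x,z)+e(x,y)+e(y,z)\big)\quad\text{for }z\notin\Omega.$$
Integrating as before, and also over $x\in\Omega$, gives $\omega(U)\|\phi\|_2^2\le CQ_U(\phi)$. Moreover $Q_U(\phi)<\infty$. This follows from H\"older's inequality on $\Omega'\times\Omega'$, and from $U\in L^p(\Omega)$ and $\int|U|^{p-2}\rho<\infty$ for the remaining pairs.
\end{proof}

\subsection{A first decay estimate}
We need to know that $w(t)$ is bounded. This is \cite[Theorem 2.1]{LL}, of which we give a short proof.

\begin{prop}\label{first}
For all $t>0$ we have $\|w(t)\|_\infty\le(c_1(p-2)t)^{-1/(p-2)}$.
\end{prop}
\begin{proof}
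Let $0<t_1<t$ and let $h$ solve $h'=-c_1h^{p-1}$, $h(t_1)=H>0$. By Lemmas \ref{diss} and \ref{comp}, $\|(w(t)-h(t))_+\|_2\le\|(w(t_1)-H)_+\|_2$. Let $H\to\infty$ and then $t_1\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\begin{proof}
Write $\omega(t)=\omega(v(t))$. This function is measurable, since the infimum may be taken over rational $\beta$. It is locally integrable, since $\omega(t)\le\int(1+|v(t)|^{p-1})\rho$. By Lemma \ref{contr},
$$\Sigma(t):=\int_t^\infty\sigma(\xi)\,d\xi\le\|w_+(t)\|_1.$$
Fix $t_1>0$ and let $h$ be the locally absolutely continuous solution of
$$h'=\sigma-c_1(\omega h+h^{p-1}),\qquad h(t_1)=1+\|w(t_1)\|_\infty.$$
It exists and is positive on $[t_1,\infty)$, because $-c_1(\omega+h^{p-2})h\le h'\le\sigma$. By Lemmas \ref{diss} and \ref{comp}, $w(t)\le h(t)$ for $t\ge t_1$. Consequently $\Sigma\le|\Omega|h$.

The function $\Psi=h+\Sigma$ thus satisfies $h\le\Psi\le(1+|\Omega|)h$. In its derivative $\sigma$ cancels:
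$$\Psi'=-c_1(\omega h+h^{p-1})\le-c_2(\omega\Psi+\Psi^{p-1}),\qquad c_2=c_1(1+|\Omega|)^{1-p}.$$
With $c=(p-2)c_2$ this reads $(\Psi^{2-p})'\ge c\,\omega\Psi^{2-p}+c$. Therefore
$$\Psi(t)^{2-p}\ge c\int_{t_1}^t\exp\Big(c\int_\tau^t\omega(\xi)\,d\xi\Big)d\tau.$$
Since $w(t)\le\Psi(t)$, letting $t_1\to0$ gives the bound \eqref{est1} for $w$. The same argument applies to $-w$, as $\omega(-v)=\omega(v)$.
\end{proof}

\section{The singular case: $1<p<2$}\label{sec:sing}
In this section $q$ is admissible, and constants depend only on $\Omega,\Omega',n,p,s,q,r$.

\subsection{A weighted Nash inequality}
\begin{prop}\label{nash}
Let $v,w$ be functions on $\R^n$ with $\inf_\beta\|v-\beta\|_{L^q(\Omega')}+\|w\|_{L^q(\Omega')}\le M$, and let $L=M^{p-2}$. Every $\phi\in L^2(\R^n)$ vanishing outside $\Omega$ satisfies
$$L\|\phi\|_2^{2+2\delta}\le C\,\E_{v,w}(\phi)\|\phi\|_1^{2\delta},\qquad\text{and hence}\qquad L\|\phi\|_2^2\le C\,\E_{v,w}(\phi).$$
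\end{prop}
\begin{proof}
Write $\E=\E_{v,w}$ and $H=|v-\beta|+|w|$, with an optimal $\beta$. Then $\|H\|_{L^q(\Omega')}\le M$ and $k(Dv,Dw)\ge c(H(x)+H(y))^{p-2}$.

\medskip\noindent{\bf Step 1:} We show that if $\psi$ vanishes outside a set $A\subset\Omega$ of positive measure, then
\begin{equation}\label{FK}
L\|\psi\|_1^2\le C|A|^{1+\delta}\E(\psi).
\end{equation}
Let $\e_0=\min\{1,|\Omega'\setminus\Omega|/(2|\Omega|)\}$ and $H_0=M(\e_0|A|)^{-1/q}$. Then $|\Omega'\cap\{H>H_0\}|\le\e_0|A|$. The set $G=(\Omega'\setminus A)\cap\{H\le H_0\}$ satisfies
$$\int_GK\,dy\ge c|A|^{-sp/n}\quad\text{for }x\in\Omega.$$
To see this, define $R$ by $|B_R|=4|A|$. If $R\le\operatorname{dist}(\Omega,\partial\Omega')$, then $|G\cap B_R(x)|\ge2|A|$, which suffices. Otherwise $|A|\ge c$, and we use $|G|\ge|\Omega'\setminus\Omega|/2$.

Keeping only the pairs in $A\times G$, we find
$$\E(\psi)\ge c|A|^{-sp/n}\int_A\psi^2(H+H_0)^{p-2}dx.$$
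By H\"older's inequality, $\int_A(H+H_0)^{2-p}dx\le CM^{2-p}|A|^{1-(2-p)/q}$. The Cauchy--Schwarz inequality now gives \eqref{FK}.

\medskip\noindent{\bf Step 2:} We may assume that $\phi\ge0$ and $\phi\not\equiv0$. For $j\ge0$ put
$$h_j=2^j\frac{\|\phi\|_2^2}{4\|\phi\|_1},\qquad\phi_j=\min\{(\phi-h_j)_+,h_j\},\qquad a_j=|\{\phi>h_j\}|.$$
Since $\|\phi_j\|_1\ge h_ja_{j+1}$, \eqref{FK} implies
$$h_j^2a_{j+1}\le\big(CL^{-1}a_0^\delta\,\E(\phi_j)\big)^{1/2}(h_j^2a_j)^{1/2}.$$
We have $\sum_j\E(\phi_j)\le\E(\phi)$ and $\sum_jh_j^2a_j\le\frac43\|\phi\|_2^2$. Also $\int_{\{\phi\le2h_0\}}\phi^2\le2h_0\|\phi\|_1=\frac12\|\phi\|_2^2$. Thus
$$\tfrac12\|\phi\|_2^2\le\int_{\{\phi>2h_0\}}\phi^2dx\le16\sum_jh_j^2a_{j+1}\le C\big(L^{-1}a_0^\delta\,\E(\phi)\big)^{1/2}\|\phi\|_2.$$
It remains to insert $a_0\le\|\phi\|_1/h_0=4\|\phi\|_1^2/\|\phi\|_2^2$.
\end{proof}

\subsection{The $L^\infty$-estimate via De Giorgi iteration}
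\begin{prop}\label{smooth}
Under the assumptions of Theorem \ref{thm2}, for all $t_0\ge\tau$ and $T>0$,
$$\|w(t_0+T)\|_\infty\le C(LT)^{-\frac1{r\delta}}\|w(t_0)\|_r.$$
\end{prop}
\begin{proof}
By Lemma \ref{contr}, $\|w(t)\|_q\le\|w(\tau)\|_q$ for $t>\tau$. So Proposition \ref{nash} applies to $\E_t$ for a.e.\ $t>\tau$. Let $h\ge0$ and $\phi=(w-h)_+$. By Lemma \ref{contr} again, for a.e.\ $t>t'\ge\tau$,
$$\|\phi(t')\|_1^{2\delta}\,\frac d{dt}\|\phi(t)\|_2^2\le-cL\|\phi(t)\|_2^{2+2\delta}.$$
Integration gives
\begin{equation}\label{onetwo}
\|\phi(t)\|_2^2\le C(L(t-t'))^{-1/\delta}\|\phi(t')\|_1^2.
\end{equation}
For $h_0,d>0$ let
$$h_j=h_0+d(1-2^{-j}),\qquad t_j=t_0+T(1-2^{-j}),\qquad Y_j=\|(w(t_j)-h_j)_+\|_1.$$
Since $(w-h_{j+1})_+\le2^{j+1}d^{-1}(w-h_j)_+^2$, \eqref{onetwo} yields
$$Y_{j+1}\le C_0\,b^jd^{-1}(LT)^{-1/\delta}Y_j^2,\qquad b=2^{1+1/\delta}.$$
If $d\ge bC_0(LT)^{-1/\delta}Y_0$, induction gives $Y_j\le b^{-j}Y_0$. As $\|(w(t_0+T)-h_0-d)_+\|_1\le Y_j$ for every $j$, we conclude that
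$$w(t_0+T)\le h_0+C(LT)^{-1/\delta}Y_0\le h_0+C(LT)^{-1/\delta}h_0^{1-r}\|w(t_0)\|_r^r.$$
We may assume $0<\|w(t_0)\|_r<\infty$, and we choose $h_0=(LT)^{-1/(r\delta)}\|w(t_0)\|_r$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
\begin{proof}
Let $T=t-\tau$. If $LT\le2$, the estimate is Proposition \ref{smooth}. Suppose that $LT>2$. By Lemma \ref{contr} and Proposition \ref{nash}, $\frac d{dt}\|w\|_2^2\le-2cL\|w\|_2^2$. Applying Proposition \ref{smooth} on the first and last time intervals of length $1/L$, we get
$$\|w(t)\|_\infty\le C\|w(t-1/L)\|_2\le Ce^{-cLT}\|w(\tau+1/L)\|_2\le Ce^{-cLT}\|w(\tau)\|_r.$$
After halving $c$ we may insert the factor $(LT)^{-1/(r\delta)}$.
\end{proof}

\section{The linearized problem}
From now on $v=U$ is stationary, $Q=Q_U$, and $\NN(w)=\E_{U,w}(w)$. By Lemma \ref{contr},
\begin{equation}\label{energy}
\frac d{dt}\|w\|_2^2=-2\NN(w).
\end{equation}

\subsection{A lower bound}
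The following holds for every $p\ne2$, with no further assumption on $\Omega$ or $U$.

\begin{prop}\label{lower}
If $w(\tau)$ has one sign and is not identically zero, then
$$\liminf_{t\to\infty}\frac1t\log\|w(t)\|_1\ge-\lambda_U.$$
\end{prop}
\begin{proof}
By symmetry and Lemma \ref{contr}, we may assume that $w\ge0$ for $t\ge\tau$. We may also assume that $\lambda_U<\infty$ and that the non-increasing function $\|w(t)\|_1$ tends to zero. Fix $\phi\in X\cap L^\infty$ with $\|\phi\|_2=1$ and $Q(\phi)<\infty$. Truncation does not increase $Q$, so it is enough to prove the bound with $Q(\phi)$ in place of $\lambda_U$.

\medskip\noindent{\bf Step 1:} The function $t\mapsto\E_t(\phi)$ is locally integrable, and
\begin{equation}\label{mean}
\limsup_{T\to\infty}\frac1T\int_\tau^T\E_t(\phi)\,dt\le Q(\phi).
\end{equation}
Indeed, if $p<2$ then $k_t\le C|DU|^{p-2}$, so $\E_t(\phi)\to Q(\phi)$ by dominated convergence. If $p>2$, then \eqref{B2} and H\"older's inequality give, for each $\eta>0$,
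$$\E_t(\phi)\le(1+\eta)Q(\phi)+C_\eta[w(t)]^{p-2}[\phi]^2.$$
By \eqref{energy}, $\int_\tau^\infty[w]^pdt<\infty$, so the mean of the last term tends to zero.

\medskip\noindent{\bf Step 2:} For $0<\e<1$ let $W=w+\e$ and $R=(W(y)/W(x))^{1/2}$. Expanding the squares shows that
$$DW\,D(\phi^2/W)=(D\phi)^2-(\phi(x)R-\phi(y)/R)^2.$$
Lemma \ref{test}, with $\psi=\phi^2$, $h=0$ and $F(\xi)=1/(\xi_++\e)$, therefore gives for $\tau\le t_1<t_2$
\begin{equation}\label{log}
\int_\Omega\phi^2\log W\,dx\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\big(S_\e(t)-\E_t(\phi)\big)dt,
\end{equation}
where $S_\e(t)=\iint k_t\,(\phi(x)R-\phi(y)/R)^2d\mu\ge0$.

\medskip\noindent{\bf Step 3:} We find $t_1\ge\tau$ with $\int_\Omega\phi^2\log w(t_1)\,dx>-\infty$. By continuity in $L^2$, there is $\eta\in(0,1)$ such that
$$G_t=\{y\in\Omega:\ \eta\le w(y,t)\le1/\eta,\ |U(y)|\le1/\eta\}$$
has measure at least $\eta$ for $t\in I=[\tau,\tau+\eta]$. Let $\e\le\eta/2$, $A_\e(t)=\Omega\cap\{w(t)\le\e\}$, $x\in A_\e(t)$ and $y\in G_t$. The constants below do not depend on $\e$.

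We have $\eta/2\le|DU|+|Dw|\le|U(x)|+2/\eta$. Hence $k_tK\ge c/(1+|U(x)|)$, for $p>2$ as well as for $p<2$. Moreover $R^2\ge\eta/(2\e)\ge1$, so
$$(\phi(x)R-\phi(y)/R)^2\ge\frac\eta{4\e}\phi(x)^2-\|\phi\|_\infty^2.$$
Since $\log\e\le\log W\le w$, \eqref{log} gives $\int_IS_\e\,dt\le C+|\log\e|$. It follows that
$$\int_I\int_{A_\e(t)}\frac{\phi^2}{1+|U|}\,dx\,dt\le C\e(1+|\log\e|).$$
As $U\in L^1(\Omega)$, the Cauchy--Schwarz inequality gives $\int_I\int_{A_\e(t)}\phi^2\le C(\e(1+|\log\e|))^{1/2}$. Summing over $\e=e^{-j}$, we obtain $\int_I\int_\Omega\phi^2(\log(1/w))_+<\infty$. So almost every $t_1\in I$ will do.

\medskip\noindent{\bf Step 4:} By Jensen's inequality and \eqref{log}, for $T>t_1$,
$$\log\big(\e+\|\phi\|_\infty^2\|w(T)\|_1\big)\ge\int_\Omega\phi^2\log w(t_1)\,dx-\int_{t_1}^T\E_t(\phi)\,dt.$$
Let $\e\to0$, divide by $T$ and use \eqref{mean}.
\end{proof}

\subsection{The singular case}
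Here $1<p<2$ and $U\in L^q(\Omega')$ with $q$ admissible.

\begin{lem}\label{singlim}
Let $w_j\in X$ satisfy $0<\|w_j\|_2\to0$ and $\sup_j\|w_j\|_q<\infty$. Then
$$\liminf_{j\to\infty}\frac{\NN(w_j)}{\|w_j\|_2^2}\ge\lambda_U.$$
\end{lem}
\begin{proof}
Put $\phi_j=w_j/\|w_j\|_2$ and $\E_j=\E_{U,w_j}$. Passing to a subsequence, we may assume that $\|w_j\|_2\le1$ and that the quotients $\E_j(\phi_j)$ have a finite limit $\Lambda$. By H\"older's inequality,
$$[\phi_j]_{\Omega'}^2\le C\E_j(\phi_j)\big([U]_{\Omega'}+[w_j]_{\Omega'}\big)^{2-p}\le C\big(1+[\phi_j]_{\Omega'}\big)^{2-p}.$$
So $\phi_j$ is bounded in $X$. Along a further subsequence, $\phi_j\to\phi\in X$ and $w_j\to0$ almost everywhere.

The functions $\psi=(|\phi_j|-N)_+$ satisfy $\|\psi\|_1\le1/N$ and $\E_j(\psi)\le\E_j(\phi_j)$. By Proposition \ref{nash}, they tend to zero in $L^2$ as $N\to\infty$, uniformly in $j$. Hence $\phi_j\to\phi$ in $L^2$ and $\|\phi\|_2=1$. Since $k:\R^2\to[0,\infty]$ is continuous, Fatou's lemma gives $\lambda_U\le Q(\phi)\le\Lambda$.
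\end{proof}

The weight in $Q$ is singular, so it is not evident that $Q$ is finite on any nonzero element of $X$. We obtain such an element by deforming $U$.

\begin{prop}\label{finite}
If $f=0$ and $U$ is not constant in $\R^n$, then $\lambda_U<\infty$.
\end{prop}
\begin{proof}
Fix a ball $B\Subset\Omega$.

\medskip\noindent{\bf Step 1:} $U$ is not constant in $B$. Otherwise we may assume that $U=0$ in $B$, and the equation gives $\int J_p(U(y))K\,dy=0$ for $x\in B$. We have $\Delta|x|^{-\gamma}=\gamma(\gamma+2-n)|x|^{-\gamma-2}$, with a nonzero factor for $\gamma>n$. Repeated differentiation thus gives
$$\int J_p(U(y))\,K\,|x-y|^{-2j}dy=0,\qquad x\in B,\quad j=0,1,\dots$$
For fixed $x\in B$, the variable $\xi=|x-y|^{-2}$ is bounded for $y\notin B$. Approximating $\xi^{-(n+sp)/2}e^{-1/\xi}$ uniformly by polynomials, we get $\int J_p(U(y))e^{-|x-y|^2}dy=0$ in $B$. By analyticity this holds in $\R^n$. Taking the Fourier transform gives $J_p(U)=0$, a contradiction.

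\medskip\noindent{\bf Step 2:} Choose a unit vector $e$ such that the distribution $\partial_eU$ is nonzero in $B$, and $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ near $\overline B$. For small $|\e|$, the map $\Phi_\e(x)=x+\e\zeta(x)e$ is a diffeomorphism preserving $\Omega$ and $\Omega'$. Let $U_\e=U\circ\Phi_\e^{-1}$ and $w_\e=U_\e-U\in X$. Then $\|w_\e\|_q\le C$ and $\|w_\e\|_2\to0$. Since $w_\e/\e\to-\partial_eU$ as distributions in $B$, we also have $\|w_\e\|_2\ge c|\e|$ for small $|\e|$. By Lemma \ref{singlim}, it suffices to show that $\NN(w_\e)\le C\e^2$.

\medskip\noindent{\bf Step 3:} By \eqref{B3}, $\NN(w)$ is comparable to
\begin{equation}\label{E}
E(w)=\iint\big(|DU+Dw|^p-|DU|^p-pJ_p(DU)Dw\big)d\mu.
\end{equation}
The last term integrates to zero, since $f=0$. Define $\Gamma=|DU|^p$ on $\Omega'\times\Omega'$, $\Gamma=2(|DU|^p-|U(y)|^p)$ on $\Omega\times(\R^n\setminus\Omega')$, and $\Gamma=0$ elsewhere. On the second set $|\Gamma|\le C(|U(x)|^p+|U(x)||U(y)|^{p-1})$, so $\Gamma\in L^1(d\mu)$. If $\Gamma_\e$ is defined in the same way from $U_\e$, a change of variables gives
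$$E(w_\e)=\iint(\Gamma_\e-\Gamma)\,d\mu=\iint\Gamma\,(m_\e-1)\,d\mu,$$
where
$$m_\e=(1+\e\partial_e\zeta(x))(1+\e\partial_e\zeta(y))\left|\frac{x-y}{|x-y|}+\e\frac{D\zeta}{|x-y|}e\right|^{-n-sp}.$$
Here $m_0=1$ and $|\partial_\e^2m_\e|\le C$ uniformly in $x,y$. Hence $E(w_\e)+E(w_{-\e})\le C\e^2$. Both terms are non-negative, and the claim follows.
\end{proof}

\subsection{The degenerate case}
For $p>2$ the compactness used in Lemma \ref{singlim} may fail. If $U$ is constant in a ball, then $Q$ is bounded in $L^2$ on functions supported in a smaller ball. The cost of concentration at a point is measured by
\begin{equation}\label{kappa}
V(x,\beta)=2(p-1)\int|\beta-U(y)|^{p-2}K\,dy,\qquad\kappa_U=\inf_{x\in\overline\Omega,\ \beta\in\R}V(x,\beta).
\end{equation}
Note that $c\,\omega(U)\le\kappa_U\le\infty$.

\begin{prop}\label{degupper}
Let $p>2$ and $0<\lambda<\min\{\lambda_U,\kappa_U\}$. Then $\|w(t)\|_\infty\le Ce^{-\lambda t}$ for $t\ge1$, with $C$ independent of $u$.
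\end{prop}
\begin{proof}
Fix $\Lambda$ with $\lambda<\Lambda<\min\{\lambda_U,\kappa_U\}$.

\medskip\noindent{\bf Step 1:} For integers $N$ with $\Omega\subset B_N$ let
$$V_N(x,\beta)=\int_{B_N}\min\big\{2(p-1)(|\beta-U(y)|-1/N)_+^{p-2}K,\ N\big\}\,dy.$$
By dominated convergence, $V_N$ is continuous on the compact set $\overline\Omega\times[-\infty,\infty]$, with $V_N(x,\pm\infty)=N|B_N|$. For finite $\beta$ it increases to $V$. The open sets $\{V_N>\Lambda\}$ therefore increase and cover this compact set. So $V_N>\Lambda$ everywhere for $N\ge N_0$.

Let $m_N(x,y)$ be the integrand above with $\beta=U(x)$. It is bounded and symmetric. Using \eqref{B2}, we have for $N\ge N_0$
\begin{equation}\label{mN}
\int_{B_N}m_N(x,y)\,dy>\Lambda\ \text{ for }x\in\Omega,\qquad m_N\le2k(DU,Dw)K\ \text{ if }\|w\|_\infty\le\frac1{2N}.
\end{equation}

\medskip\noindent{\bf Step 2:} There is $\e>0$ such that $\NN(w)\ge\lambda\|w\|_2^2$ for all $w\in X$ with $\|w\|_\infty\le\e$. If not, there are $w_j\in X$ with $\|w_j\|_\infty\to0$ such that $\phi_j=w_j/\|w_j\|_2$ satisfies $\E_{U,w_j}(\phi_j)<\lambda$.

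Then $Q(\phi_j)\le C$. So a subsequence converges weakly to some $\phi$ in the Hilbert space $\{\phi\in L^2(\Omega):Q(\phi)<\infty\}$, normed by $(\|\phi\|_2^2+Q(\phi))^{1/2}$. The limit lies in the closure of $X$, whence $Q(\phi)\ge\lambda_U\|\phi\|_2^2$. Consider the bounded quadratic form on $L^2(\Omega)$
\begin{align*}
Q_N(\psi)&=\frac12\iint_{B_N\times B_N}m_N(D\psi)^2dx\,dy\\
&\ge\Lambda\|\psi\|_2^2-\iint_{\Omega\times\Omega}m_N\,\psi(x)\psi(y)\,dx\,dy.
\end{align*}
The last integral comes from a compact operator, so it tends to zero for $\psi=\phi_j-\phi$. Thus, by \eqref{mN}, as $j\to\infty$,
$$\lambda\ge Q_N(\phi_j)=Q_N(\phi)+Q_N(\phi_j-\phi)+o(1)\ge Q_N(\phi)+\Lambda(1-\|\phi\|_2^2)+o(1).$$
As $N\to\infty$, $Q_N(\phi)$ increases to $Q(\phi)\ge\Lambda\|\phi\|_2^2$. We obtain $\lambda\ge\Lambda$, a contradiction.

\medskip\noindent{\bf Step 3:} By Proposition \ref{first}, there is $t_0\ge1$, independent of $u$, such that $\|w(t)\|_\infty\le\min\{\e,1/(2N_0)\}$ for $t\ge t_0$. For such $t$, Step 2 and \eqref{energy} give $\|w(t)\|_1\le Ce^{-\lambda t}$. By \eqref{mN},
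$$\D_h(x,t)\ge\int_{B_{N_0}}m_{N_0}(x,y)(h-w(y,t))\,dy\ge\Lambda h-C_1e^{-\lambda t}.$$
Take $h(t)=Ae^{-\lambda t}$, with $(\Lambda-\lambda)A\ge C_1$ and $h(t_0)\ge1$. Lemma \ref{comp} gives $w\le h$ for $t\ge t_0$, and likewise $-w\le h$. On $[1,t_0]$ we use Proposition \ref{first}.
\end{proof}

\subsection{Concentrating test functions}
It remains to show that concentration cannot lower the rate.

\begin{prop}\label{conc}
Under (b) or (c) of Theorem \ref{thm3} we have $\lambda_U\le\kappa_U$.
\end{prop}
\begin{proof}
Let $x_0\in\overline\Omega$ and $\beta\in\R$ satisfy $V(x_0,\beta)<\infty$. After a translation and the subtraction of a constant, $x_0=0$ and $\beta=0$. We must show that $\lambda_U\le V(0,0)$. Put
$$\theta=\frac{sp}{p-2},\qquad U_r(x)=r^{-\theta}U(rx).$$
For $0<R\le\infty$,
\begin{equation}\label{scale}
\int_{B_R}\frac{|U_r(y)|^{p-2}}{|y|^{n+sp}}\,dy=\int_{B_{rR}}\frac{|U(y)|^{p-2}}{|y|^{n+sp}}\,dy<\infty.
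\end{equation}
In particular, $|U_r|^{p-2}\to0$ in $L^1_{\rm loc}(\R^n)$ as $r\to0$.

\medskip\noindent{\bf Step 1: Reduction to a local term.} By the interior cone property, there is a ball $B\subset B_1$ with $rB\subset\Omega$ for all small $r$. Fix $\phi\in C_c^\infty(B)$ with $\int\phi^2=1$. Scaling gives
\begin{align*}
\lambda_U&\le Q\big(r^{-n/2}\phi(\cdot/r)\big)\\
&=(p-1)I_r+2(p-1)\int_B\phi(x)^2\int_{|y|\ge2}|DU_r|^{p-2}K\,dy\,dx,
\end{align*}
where $I_r=\iint_{B_2\times B_2}|DU_r|^{p-2}(D\phi)^2d\mu$.

In the last term we use $|DU_r|^{p-2}\le(1+\eta)|U_r(y)|^{p-2}+C_\eta|U_r(x)|^{p-2}$. The contributions of $U_r(x)$ and of the region $2\le|y|\le R$ vanish as $r\to0$. For $|y|>R$ we have $K\le(1-1/R)^{-n-sp}|y|^{-n-sp}$. By \eqref{scale}, letting $r\to0$, $R\to\infty$ and $\eta\to0$,
$$\lambda_U\le V(0,0)+(p-1)\limsup_{r\to0}I_r.$$
If $sp<2$, then $|x-y|^2K$ is locally integrable, so $I_r\le C\int_{B_2}|U_r|^{p-2}\to0$. This settles case (b).

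In case (c) we shall prove that
\begin{equation}\label{goal}
\limsup_{r\to0}\,[U_r]_{B_2}<\infty.
\end{equation}
This suffices. The pairs with $|x-y|\ge\eta$ contribute $o(1)$ to $I_r$. By H\"older's inequality, the others contribute at most $C[U_r]_{B_2}^{p-2}\eta^{2(1-s)}$. Hence $I_r\to0$.

\medskip\noindent{\bf Step 2: The rescaled equation.} Fix $r_0$ with $B_{r_0}\Subset\Omega'$. For small $r<r_0/6$ put
$$S(r)=1+\sup_{r\le r'\le r_0}\|U_{r'}\|_{L^p(B_1)},\qquad Z=U_r/S(r).$$
The constants below do not depend on $r$. By scaling and \eqref{scale},
\begin{equation}\label{growth}
\int_{B_R}|Z|^pdx\le R^{n+\theta p}\ \text{ for }1\le R\le r_0/r,\qquad\int\frac{|Z(y)|^{p-2}}{|y|^{n+sp}}\,dy\le C.
\end{equation}
Since $\theta(p-1)=sp+\theta$, the function $Z$ is a stationary solution in $r^{-1}\Omega$ with right hand side $f_r=S(r)^{1-p}r^{-\theta}f(r\,\cdot)$. For $x\in B_3$ let
$$T(x)=f_r(x)+2\int_{|y|\ge6}J_p(Z(y))K\,dy.$$
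We estimate the derivatives of order $\ell>\theta$. For $|y|\le r_0/r$ we apply \eqref{growth} on dyadic annuli, and for $|y|>r_0/r$ we change variables. In $B_3$ this gives
\begin{align*}
|\nabla^\ell T|&\le Cr^{\ell-\theta}+C\int_{|y|\ge6}\frac{|Z(y)|^{p-1}}{|y|^{n+sp+\ell}}\,dy\\
&\le Cr^{\ell-\theta}+C\sum_{j\ge0}2^{j(\theta-\ell)}+Cr^{\ell-\theta}\int_{|y|>r_0}\frac{|U(y)|^{p-1}}{|y|^{n+sp+\ell}}\,dy\le C.
\end{align*}
Hence $|T-P|\le C$ in $B_3$ for a polynomial $P=P_r$ of degree less than $\ell$. Furthermore,
$$|J_p(DZ)+J_p(Z(y))|\le C\big(|Z(x)|^{p-1}+|Z(x)||Z(y)|^{p-2}\big).$$
With \eqref{growth}, the equation for $Z$ therefore takes the form
\begin{equation}\label{eqZ}
\iint_{B_6\times B_6}J_p(DZ)D\psi\,d\mu=\int(P+F)\psi\,dx,\qquad|F|\le C(1+|Z|^{p-1}),
\end{equation}
for all $\psi\in W^{s,p}(\R^n)$ vanishing outside $B_3\cap r^{-1}\Omega$.

\medskip\noindent{\bf Step 3: The polynomial.} Let $\|P\|=\sup_{B_3}|P|$. If $P\neq0$, test \eqref{eqZ} with $\psi=\phi^2P/\|P\|$. All norms on polynomials of degree less than $\ell$ are equivalent, so $\|\psi\|_{C^1}\le C$ and $\int P\psi\ge c\|P\|$. Since $\psi$ is supported in $B_1$, H\"older's inequality and \eqref{growth} give
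\begin{equation}\label{P}
\|P\|\le C\big(1+[Z]_{B_2}^{p-1}\big).
\end{equation}

\medskip\noindent{\bf Step 4: A Caccioppoli estimate.} If $0\in\Omega$, let $G=0$. If $0\in\partial\Omega$, let $G=S(r)^{-1}r^{-\theta}g(r\,\cdot)$. In the second case, $|g|^{p-2}|y|^{-n-sp}$ is integrable on an exterior cone with vertex $0$, by \eqref{scale}. If the first nonzero Taylor term of $g$ had degree $j\le\theta$, then $|g|\ge c|y|^j$ near $0$ in a subcone, and the integral would diverge. So $g$ vanishes at $0$ together with all its derivatives of order less than $\ell$. In both cases, for small $r$, we have $\|G\|_{C^1(B_6)}\le C$, and $Y=Z-G$ vanishes in $B_6\setminus r^{-1}\Omega$.

Test \eqref{eqZ} with $\psi=\zeta^pY$, where $\zeta\in C_c^\infty(B_3)$, $0\le\zeta\le1$ and $\zeta=1$ in $B_2$. Suppose by symmetry that $\zeta(x)\ge\zeta(y)$. Then $D\psi=\zeta(x)^pDY+Y(y)D(\zeta^p)$ and $|D(\zeta^p)|\le p\zeta(x)^{p-1}|D\zeta|$. Young's inequality gives
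$$J_p(DZ)D\psi\ge\tfrac12\zeta(x)^p|DZ|^p-C\big(1+|Y(y)|^p\big)|x-y|^p.$$
Integrating and using \eqref{growth}, we get $[Z]_{B_2}^p\le C(1+\|P\|)$. Together with \eqref{P} this yields $[Z]_{B_2}\le C$.

\medskip\noindent{\bf Step 5: Conclusion.} As $r\to0$, $Z$ is bounded in $W^{s,p}(B_2)$ and tends to zero in measure. By compactness, $\|Z\|_{L^p(B_1)}\to0$. So there is $r_1$ with $\|U_r\|_{L^p(B_1)}\le S(r)/2$ for $r\le r_1$. Since $S$ is finite and non-increasing, $S(r)\le S(r_1)+S(r)/2$ for such $r$. Thus $S$ is bounded, and \eqref{goal} follows from Step 4.
\end{proof}

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}
\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{lower}, only \eqref{upper} remains to be shown.

\medskip\noindent{\bf Case 1: $p<2$.} Theorem \ref{thm2} gives $\|w(t)\|_2\to0$, and $\|w(t)\|_q$ is bounded for $t\ge\tau$. Let $\lambda<\lambda_U$. By Lemma \ref{singlim}, $\NN(w(t))\ge\lambda\|w(t)\|_2^2$ for a.e.\ large $t$. Proposition \ref{smooth} and \eqref{energy} now give $\|w(t+1)\|_\infty\le C\|w(t)\|_2\le Ce^{-\lambda t}$.

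\medskip\noindent{\bf Case 2: $p>2$.} If $\lambda_U=0$, use Proposition \ref{first}. Otherwise combine Propositions \ref{degupper} and \ref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
If $U$ is constant, then $\lambda_U=0$ for $p>2$ and $\lambda_U=\infty$ for $p<2$. Suppose that $U$ is not constant. For $p>2$ we apply Lemma \ref{gap}. For $p<2$, Proposition \ref{nash} with $v=U$ and $w=0$ gives $\lambda_U>0$, and Proposition \ref{finite} gives $\lambda_U<\infty$.
\end{proof}

\section{Examples}
Given a stationary solution $U$ and $w_0\in L^2(\Omega)$, there is a solution with the same data and initial value $U+w_0$. Indeed, consider the functional $E$ in \eqref{E} on $X\cap L^2(\Omega)$, extended by $+\infty$ to $L^2(\Omega)$. It is convex and densely defined. Its sublevel sets are bounded in $X$, so it is lower semicontinuous by Fatou's lemma. By \cite[Chapter III]{B}, the problem $w'+\frac1p\partial E(w)\ni0$, $w(0)=w_0$ has a solution $w\in C([0,\infty);L^2(\Omega))$. For $t>0$ it is locally Lipschitz, and $E(w(t))$ is finite and non-increasing. Then $u=U+w$ is the desired weak solution.

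\begin{ex}[Sharpness for $f=0$]
Let $\max\{1,2n/(n+2s)\}<p<2$, and take any $g\in W^{s,p}(\R^n)$ that does not vanish a.e.\ outside $\Omega$. Let $U$ minimize $[\,\cdot\,]$ in $g+X$. Let $u$ start from $U+w_0$, where $0\le w_0\in C_c^\infty(\Omega)$ and $w_0\not\equiv0$. Then $f=0$ and $[u(t)]$ is non-increasing, so the assumptions of \cite[Theorem 2.2]{LL} hold. By Theorems \ref{thm3} and \ref{thm4},
$$\|u(t)-U\|_\infty=e^{-(\lambda_U+o(1))t},\qquad0<\lambda_U<\infty.$$
Thus every such exterior datum provides the example that was missing in \cite{LL}.
\end{ex}

\begin{ex}[Sharpness of the condition on $q$]\label{ex:q}
Let $1<p<2n/(n+2s)$ and $1\le q<q_c:=n(2-p)/(sp)$. Then $q_c>2$ and $n/2<n/p-s$. Choose $\gamma$ with $n/q_c<\gamma<n/\max\{q,2\}$, and let $\Omega=B_1$, $\Omega'=B_2$. The function $U=|x|^{-\gamma}$ belongs to $W^{s,p}(B_2)\cap L^2(B_2)\cap L^q(B_2)$. It is a stationary solution for $f:=(-\Delta_p)^sU\in X^*$.

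Let $\phi=\min\{(U-1)_+,1\}$. On $B_2\times B_2$ we have $|D\phi|\le|DU|$. Elsewhere $|DU|\ge1-2^{-\gamma}$ whenever $D\phi\ne0$. Hence $Q(\phi)<\infty$. By homogeneity,
$$\frac{Q(\phi(\cdot/r))}{\|\phi(\cdot/r)\|_2^2}=Cr^{\gamma(2-p)-sp}\to0\quad\text{as }r\to0,$$
so $\lambda_U=0$. The solution starting from $U+1$ in $\Omega$ satisfies $0\le u-U\le1$, and so \eqref{hypM} holds with $v=U$. By Proposition \ref{lower}, it does not converge exponentially, even in $L^1(\Omega)$.
\end{ex}

\begin{ex}[The local equation]\label{ex:local}
Let $p>2$, and let $U$ be smooth, not constant in $\Omega$, and zero in a ball $B\Subset\Omega$. Let $u$ solve $u_t-\Delta_pu=-\Delta_pU$ with boundary values $U$ and initial values $U+1$. Then $u\ge U$, so $u$ is a non-negative solution of the homogeneous equation in $B$. Let $(t+T)^{-1/(p-2)}F(x)$ be the positive separable solution in $B$ with zero boundary values. For large $T$ it lies below $u$, by comparison. Hence $\|u(t)-U\|_\infty\ge ct^{-1/(p-2)}$ for large $t$. The exponential decay in Theorem \ref{thm1} is therefore a nonlocal effect.
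\end{ex}

\appendix
\section{Test functions and comparison}\label{appA}
In this appendix $p\ne2$ is arbitrary and $u,v$ are weak solutions with the same data.

\subsection{Testing the equation with functions of $u-v$}
We need the following variant of \cite[Lemma A.1]{LL}.

\begin{lem}\label{test}
Let $I=[t_1,t_2]\subset(0,\infty)$, let $h$ be absolutely continuous on $I$, and let $F$ be Lipschitz with primitive $\mathcal F$. Assume either that $\psi=1$ and $F(-h(t))=0$ on $I$, or that $\psi\in X\cap L^\infty$ and $F$ is bounded. Then
$$\int_\Omega\psi\mathcal F(w-h)\,dx\Big|_{t_1}^{t_2}=-\int_I\Big(\E_t\big(w,\psi F(w-h)\big)+h'\int_\Omega\psi F(w-h)\,dx\Big)dt.$$
\end{lem}
\begin{proof}
Let $\langle G(t),\phi\rangle=\E_t(w,\phi)=\iint(J_p(Du)-J_p(Dv))D\phi\,d\mu$. The pairs in $\Omega'\times\Omega'$ define an element of $L^{p'}_{\rm loc}((0,\infty);X^*)$. The remaining pairs act by integration against the function
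$$x\mapsto2\int_{\R^n\setminus\Omega'}k_t(x,y)\,w(x)K\,dy.$$
Its modulus is at most $C|w|^{p-1}$ if $p<2$, and at most $C(|v|^{p-1}+|w|^{p-1}+|w|\int|v|^{p-2}\rho)$ if $p>2$. Hence $G\in L^{p'}_{\rm loc}((0,\infty);X^*)+L^1_{\rm loc}((0,\infty);L^2(\Omega))$.

Let the superscript $\e$ denote the average over $(t,t+\e)$. Time independent test functions give
$$\int_\Omega\partial_tw^\e(t)\,\phi\,dx=-\langle G^\e(t),\phi\rangle\quad\text{for all }t>0,\ \phi\in X\cap L^2(\Omega).$$
Choose $\phi=\psi F(w^\e(t)-h(t))$, which is allowed under either assumption. Integrate over $I$ and use the chain rule. As $\e\to0$, $w^\e\to w$ in $C(I;L^2(\Omega))$. The test functions therefore converge to $\psi F(w-h)$ in that space. They are bounded in $L^p(I;X)$, so they also converge weakly there. The two parts of $G^\e$ converge strongly in their respective spaces, and we may pass to the limit.
\end{proof}

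\subsection{Comparison principles}
\begin{lem}\label{comp}
Let $h\ge0$ be absolutely continuous on $[t_1,t_2]\subset(0,\infty)$. If $h'(t)+\D_{h(t)}(x,t)\ge0$ a.e.\ on $\{w>h\}$, then $\|(w(t)-h(t))_+\|_2$ is non-increasing on $[t_1,t_2]$.
\end{lem}
\begin{proof}
Use Lemma \ref{test} with $\psi=1$ and $F(\xi)=\xi_+$. The integrand of $\E_t(w,(w-h)_+)$ is non-negative. Keeping the pairs with $w(x)>h\ge w(y)$, and the symmetric ones, gives
\[\E_t(w,(w-h)_+)\ge\int_\Omega(w-h)_+\D_h\,dx.\qedhere\]
\end{proof}

\begin{lem}\label{contr}
For constant $h\ge0$ and $1\le q\le\infty$, the quantities $\|(\pm w(t)-h)_+\|_1$ and $\|w(t)\|_q$ are non-increasing, and $\int_t^\infty\sigma\le\|w_+(t)\|_1$. The functions $\|w\|_2^2$ and $\|(w-h)_+\|_2^2$ are locally absolutely continuous, with
$$\frac d{dt}\|w\|_2^2=-2\E_t(w),\qquad\frac d{dt}\|(w-h)_+\|_2^2\le-2\E_t((w-h)_+).$$
\end{lem}
\begin{proof}
The last two statements follow from Lemma \ref{test} with $F(\xi)=\xi$ and $F(\xi)=\xi_+$. Next take $F(\xi)=\min\{\xi_+/\e,1\}$. The integrand of $\E_t(w,F(w-h))$ is non-negative, and $\e\to0$ shows that $\|(w-h)_+\|_1$ is non-increasing. For $h=0$ we keep the pairs with exactly one point in $\Omega$, and obtain the bound for $\sigma$ by monotone convergence. The cases $q=1$ and $q=\infty$ are now immediate. For $1<q<\infty$ we use
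\[\|w\|_q^q=q(q-1)\int_0^\infty h^{q-2}\|(|w|-h)_+\|_1\,dh.\qedhere\]
\end{proof}

\section{Pointwise inequalities}
\begin{lem}\label{pointwise}
The function $k:\R^2\to[0,\infty]$ is continuous. With constants depending only on $p$,
\begin{gather}
c(|a|+|b|)^{p-2}\le k(a,b)\le C(|a|+|b|)^{p-2},\label{B1}\\
c\,k(a,b)b^2\le|a+b|^p-|a|^p-pJ_p(a)b\le Ck(a,b)b^2.\label{B3}
\end{gather}
If $p>2$, then for every $\eta>0$
\begin{equation}\label{B2}
(|a|-|b|)_+^{p-2}\le\frac{k(a,b)}{p-1}\le(|a|+|b|)^{p-2}\le(1+\eta)|a|^{p-2}+C_\eta|b|^{p-2}.
\end{equation}
\end{lem}
\begin{proof}
Where $b\ne0$, $k$ is a difference quotient of $J_p$, so it is positive and continuous. Near points $(a,0)$ with $a\ne0$, the same follows from the integral defining $k$. Since $k$ is homogeneous of degree $p-2$, we obtain \eqref{B1} and the continuity at the origin. The middle term in \eqref{B3} equals $pb^2\int_0^1\xi\,k(a,\xi b)\,d\xi$. So \eqref{B3} follows from \eqref{B1} and $\xi(|a|+|b|)\le|a|+\xi|b|\le|a|+|b|$. The first two inequalities in \eqref{B2} are immediate from the definition of $k$. For the last one, distinguish whether or not $|b|$ is a sufficiently small multiple of $|a|$.
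\end{proof}

\end{document}
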